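\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\title[A short proof of the Loftin--McIntosh theorem]{A Short Proof of the
Loftin--McIntosh Theorem on Minimal Lagrangian Surfaces in $\mathbb{CH}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

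\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loftin and McIntosh that surface group
representations into $SU(2,1)$ near the $\R$-Fuchsian locus are complex
hyperbolic quasi-Fuchsian and are parameterised, through equivariant minimal
Lagrangian surfaces, by a conformal structure and a small cubic differential.
The proof rests on two calculations. A Hessian identity shows that the normal
projection onto the surface is globally defined, Lipschitz and area decreasing.
A first variation shows that the kernel of the derivative of the holonomy map is
governed by the equation $\Delta a=6a$, and so vanishes. The argument applies
to the whole of the explicit neighbourhood $\max\|U\|_h^2<1/54$.
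\end{abstract}
\maketitle

\section{Introduction.}

Let $\Sigma$ be a closed Riemann surface with hyperbolic metric $h$ and
holomorphic cubic differential $U$. Then
\begin{equation}\label{eq:gauss}
\Delta_hu=16\|U\|_h^2e^{-2u}+2e^u-2
\end{equation}
is the Gauss equation for an equivariant minimal Lagrangian immersion $\varphi$
of the universal cover into $\CH^2$, with induced metric $e^uh$.

Fix a closed oriented surface $S$ of genus $n\ge2$, with Teichm\"uller space
$\caT$. Loftin and McIntosh \cite{LM13} found a distinguished solution of
\eqref{eq:gauss} at each point of
\[
\caK=\{(\Sigma,U):\Sigma\in\caT,\ \max\|U\|_h^2<\tfrac1{54}\},
\]
an open neighbourhood of the zero section in the bundle of holomorphic cubic
differentials. The holonomy of $\varphi$ then defines a map
\[
\chi:\caK\to\Hom(\pi_1S,SU(2,1))/SU(2,1).
\]
Their main result \cite[Theorems 1.1 and 9.3]{LM13} describes $\chi$ on some
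smaller, unspecified neighbourhood of the zero section. We prove it in the
following form, in which $\caK$ need not be shrunk.

\begin{thm}\label{thm:main}
The map $\chi$ is a diffeomorphism from $\caK$ onto an open subset $\caP$ of the
representation space, and it takes the zero section onto the $\R$-Fuchsian
locus. Hence $\caP$ has a complex structure and a submersion onto $\caT$.
For every $[\rho]\in\caP$ the following hold.
\begin{itemize}
\item The representation $\rho$ is complex hyperbolic quasi-Fuchsian.
\item The minimal Lagrangian immersion $\varphi$ is a proper embedding of the
disc. Up to reparameterisation it is the only $\rho$-equivariant immersion of
least area.
\item The nearest point projection of $\CH^2$ onto this disc is an equivariant
submersion, whose fibres are the normal Lagrangian planes. The preimage of a
fundamental polygon is a fundamental domain for $\rho$.
\end{itemize}
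\end{thm}

There are two places where our proof is simpler than the earlier ones.

The first is the global geometry. That representations near the $\R$-Fuchsian
locus are quasi-Fuchsian was shown by Guichard and by Parker and Platis (see
\cite{PP06,LM13}). The proof in \cite{LM13} computes the Jacobian of the normal
exponential map, obtains properness from a gradient estimate and a growth
estimate for an ODE system, and excludes parabolics with horoballs. Loftin and
McIntosh later treated the normal exponential map, and proved uniqueness of the
surface, under the optimal bound on the second fundamental form
\cite[Theorem 4.3]{LM19}. The shortest route we know is Bronstein's
\cite{Bro26,Bro24}, which holds in much greater generality. It uses Jacobi field
comparison and a covering argument, passes through quasi-isometric embeddings to
convex cocompactness, and gets uniqueness from a maximum principle for the
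distance to the surface. These later results already give quasi-Fuchsian
holonomy and uniqueness throughout $\caK$. Here all of those steps are replaced
by the one identity \eqref{eq:hess}. It constructs the projection, at interior
and ideal points together, and gives its derivative. The projection is
Lipschitz, which makes $\rho$ discrete, faithful and totally loxodromic. It
decreases area, which makes $\chi$ injective.

The second is the derivative of $\chi$. In \cite{LM13} this is shown to be
invertible along $U=0$ by pulling back Goldman's symplectic form and applying a
theorem of Shimura. Rungi and Tamburelli also use Goldman's form, in a related
setting \cite[Theorem 5.11]{RT24}. We linearise the first order equations of the
surface instead. An element of the kernel gives a function on $S$ with
$\Delta a=6a$, which must vanish. This works at every point of $\caK$, and so
confirms the expectation in \cite[\S9]{LM13} that $\chi$ is a local
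diffeomorphism away from $U=0$.

Several of the ideas come from elsewhere. Fibring a domain of discontinuity by
the critical points of Busemann functions goes back to Epstein \cite{Eps86} in
$\RH^3$, and was developed for general symmetric spaces by Davalo \cite{Dav23}.
The area comparison is a calibration argument \cite{HL82}, whose analogue in
$\RH^3$ can be read from Uhlenbeck's formula for the metric in normal
coordinates \cite{Uhl83}. Studying a holonomy map through infinitesimal rigidity
is Labourie's strategy \cite{Lab17} (see also \cite{LZ26}). The equation
$\Delta a=6a$ is the counterpart, with the opposite sign, of the eigenvalue
equation for special Legendrian deformations in Sasaki--Einstein manifolds
\cite{Ohn09,FHY11,Mor13}. It reflects the strict stability of minimal Lagrangian
submanifolds in negative Ricci curvature \cite{Oh90}. Section \ref{sec:flat}
recasts the moving frame of \cite{LM13} in the tensorial form familiar from
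affine spheres \cite{Lab07}. Section \ref{sec:small} is the existence argument
of \cite{LM13}, condensed and included for completeness.

We assume none of the results just discussed. Apart from basic differential
geometry and elliptic theory, we use only the standard facts labelled (A)--(E)
below.

\medskip\noindent
\textbf{Notation.} We write $G=SU(2,1)$ and $\tilde S$ for the universal cover
of $S$. Objects on $S$ and their lifts to $\tilde S$ share a name. If
$U=Q\,dz^3$ and $g=m|dz|^2$, then $\|U\|_g^2=|Q|^2/m^3$. The Laplacian is
$\Delta=\dv\grad$. The area of an equivariant immersion of $\tilde S$ means the
area of the metric it induces on $S$.

\section{The complex hyperbolic plane.}

Give $\C^3$ the form $\ip{u}{v}=u_1\bar v_1+u_2\bar v_2-u_3\bar v_3$. The negative
lines form $\CH^2$, and the non-positive lines form its closure
$\overline{\CH^2}\subset\CP^2$. The metric is the one for which the projection
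$v\mapsto[v]$ from $\{\ip vv=-1\}$ is isometric on each horizontal space
$v^\perp$. For two vectors of norm $-1$ we have $\cosh d([u],[v])=|\ip uv|$.
The chart $w\mapsto[w,1]$ identifies $\CH^2$ with the unit ball in $\C^2$, and
there
\begin{equation}\label{eq:ball}
ds^2=\frac{|dw|^2}{1-|w|^2}+\frac{|\bar w_1dw_1+\bar w_2dw_2|^2}{(1-|w|^2)^2}
\ \ge\ \frac{|dw|^2}{1-|w|^2}.
\end{equation}

The domain of discontinuity $\Omega\subset\partial\CH^2$ of a discrete group
$\Gamma\subset G$ consists of the boundary points at which orbits in $\CH^2$ do
not accumulate. We need two facts (see \cite{Gol99} and \cite[\S3]{Bow95}).
\begin{itemize}
\item[(A)] An element $c\in G$ with $\inf_pd(p,cp)>0$ is loxodromic.
\item[(B)] A discrete group $\Gamma$ acts properly discontinuously on
$\CH^2\cup\Omega$, so the quotient is Hausdorff.
\end{itemize}
As in \cite{LM13}, a representation $\rho:\pi_1S\to G$ is \emph{complex
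hyperbolic quasi-Fuchsian} if it is discrete, faithful, totally loxodromic
($\rho(\gamma)$ is loxodromic for all $\gamma\ne1$) and geometrically finite
($(\CH^2\cup\Omega)/\rho(\pi_1S)$ is a compact manifold with boundary). It is
\emph{$\R$-Fuchsian} if it is conjugate to a discrete faithful representation
into $SO(2,1)$.

\section{Minimal Lagrangian immersions from flat connections.}\label{sec:flat}

Let $g$ be a metric on $S$, with Levi-Civita connection $\nabla$ and curvature
$\kappa_g$. Let $U$ be a cubic differential which is holomorphic for the
conformal structure of $g$. Define
\[
g(A_XY,Z)=-2\Im U(X,Y,Z),\qquad k=2\|U\|_g.
\]
At any point we can choose $z$ so that $g=|dz|^2$ and $2iQ=k$ there, and then
\begin{equation}\label{eq:A}
A_{\partial_x}=k\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_{\partial_y}=-k\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Thus $A_XY=A_YX$, and $A_X$ is symmetric with eigenvalues $\pm k|X|$.

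Extend $g$, $\nabla$ and $A$ complex linearly. Let $E=T^\C S\oplus\C$, and let
$\one$ be the unit section of the second summand. Give $E$ the Hermitian form
and the determinant for which $(e_1,e_2,\one)$ is an $SU(2,1)$ frame whenever
$e_1,e_2$ is an oriented orthonormal frame of $TS$. Since $A_X$ is symmetric and
trace free, both are preserved by the connection
\begin{equation}\label{eq:D}
D_XY=\nabla_XY+iA_XY+g(X,Y)\one,\qquad D_X\one=X.
\end{equation}
Its curvature kills $\one$. Writing $J_{X,Y}Z=g(Y,Z)X-g(X,Z)Y$, on $T^\C S$ it is
\begin{align*}
R^D(X,Y)&=(\kappa_g+1)J_{X,Y}-[A_X,A_Y]+i\bigl((\nabla_XA)_Y-(\nabla_YA)_X\bigr)\\
&=(\kappa_g+1+2k^2)J_{X,Y}.
\end{align*}
Here the commutator is computed from \eqref{eq:A}, and $\nabla U$ is totally
symmetric because $U$ is holomorphic. For $g=e^uh$ we have
$\kappa_g=-e^{-u}(1+\frac12\Delta_hu)$ and $k^2=4\|U\|_h^2e^{-3u}$. So $D$ is
flat exactly when \eqref{eq:gauss} holds.

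Suppose it does. Then over $\tilde S$ there are parallel isomorphisms
$F_x:E_x\to\C^3$ preserving the form and the determinant, and $F$ is unique up
to an element of $G$. It is equivariant for the holonomy $\rho:\pi_1S\to G$ of
$D$. Put $f=F(\one)$, so that $df(X)=F(X)$. For real $X,Y$ we have
\begin{equation}\label{eq:leg}
\ip ff=-1,\qquad \ip{df(X)}{f}=0,\qquad \Im\det\bigl(df(X),df(Y),f\bigr)=0.
\end{equation}
By \eqref{eq:D} the data can be recovered from $f$:
\begin{equation}\label{eq:data}
g(X,Y)=\ip{df(X)}{df(Y)},\qquad Q=-\ip{f_{zz}}{f_{\bar z}}.
\end{equation}
So $f$ is a horizontal lift of an isometric immersion $\varphi=[f]$, which is
Lagrangian because $\ip{df(X)}{df(Y)}$ is real. By \eqref{eq:D} its second
fundamental form is $iA$, which is trace free. A horizontal lift is unique up to
a constant phase, so \eqref{eq:data} depends only on $\varphi$. We have shown
the following.

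\begin{prop}\label{prop:imm}
A solution $u$ of \eqref{eq:gauss} determines, up to the action of $G$, a
representation $\rho$ and a $\rho$-equivariant minimal Lagrangian immersion
$\varphi:\tilde S\to\CH^2$. In turn $\varphi$ determines $g=e^uh$ and $U$.
\end{prop}

\section{Small solutions.}\label{sec:small}

Following \cite{LM13}, call $u$ \emph{small} if $16\|U\|_h^2e^{-3u}\le1$, that
is, if $k\le\frac12$. We use the method of sub- and supersolutions
\cite[Proposition V.1.1]{SY94} in this form.
\begin{itemize}
\item[(C)] Let $\theta$ be smooth on $S\times\R$, and let $c_-\le c_+$ be
constants with $\theta(\cdot,c_-)\le0\le\theta(\cdot,c_+)$. Then
$\Delta_hu=\theta(x,u)$ has a smooth solution with $c_-\le u\le c_+$.
\end{itemize}

\begin{prop}\label{prop:small}
If $\max\|U\|_h^2<\frac1{54}$, then \eqref{eq:gauss} has exactly one small
solution, and it depends smoothly on $(h,U)$.
\end{prop}
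\begin{proof}
Let $\theta(x,u)$ be the right side of \eqref{eq:gauss}. Then
$\theta(x,0)\ge0$ and $\theta(x,\log\frac23)=36\|U\|_h^2-\frac23<0$. So (C)
gives a solution with $e^u\ge\frac23$, and it satisfies
$16\|U\|_h^2e^{-3u}\le54\|U\|_h^2<1$.

Since $\theta_u=2e^u(1-16\|U\|_h^2e^{-3u})$, the function $\theta(x,\cdot)$ is
strictly increasing on the interval of small values. The difference of two small
solutions therefore has no positive maximum, which proves uniqueness. At our
solution $\theta_u>0$, so $\Delta_h-\theta_u:C^{j+2,\alpha}\to C^{j,\alpha}$ is
invertible for all $j$. The implicit function theorem gives a smooth family of
solutions for nearby data, and these are still small.
\end{proof}

The map $\chi$ sends $(\Sigma,U)\in\caK$ to the class of the representation
which Proposition \ref{prop:imm} attaches to the small solution. The
construction commutes with orientation preserving diffeomorphisms of $S$, so
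$\chi$ is well defined and equivariant for the mapping class group.

When $U=0$ we have $u=0$ and $A=0$, so $F$ may be chosen real. Then $\varphi$ is
an isometry of $(\tilde S,h)$ onto $\RH^2\subset\CH^2$, and $\rho$ is the
holonomy of $h$ in $SO(2,1)=\operatorname{Isom}(\RH^2)$. Every discrete faithful
representation of $\pi_1S$ in this group is the holonomy of a hyperbolic metric
on $S$. Hence $\chi$ takes the zero section onto the $\R$-Fuchsian locus.

\section{The normal projection.}\label{sec:proj}

Fix a point of $\caK$, so that $k\le\frac12$, and let $g,F,f,\varphi,\rho$ be as
above. Let $p=[v]\in\overline{\CH^2}$. The form is positive definite on
$\one^\perp$, so we can write
\[
F_x^{-1}v=\lambda(\one+w),\qquad \lambda=-\ip{v}{f(x)}\ne0,\qquad
w=\eta+i\xi,\quad |w|\le1,
\]
with $\eta,\xi\in T_x\tilde S$. The vector $w=w(x,p)$ is the position of $p$ in
the ball chart centred at $\varphi(x)$. It is smooth wherever
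$\ip{v}{f(x)}\ne0$, an open subset of $\tilde S\times\CP^2$.

For fixed $v$ the section $F^{-1}v$ is parallel. By \eqref{eq:D}, this says that
\[
X\lambda=-\lambda\,g(X,w),\qquad \nabla_Xw=-X-iA_Xw+g(X,w)w.
\]
Put $r=|\lambda|$. Taking real parts gives $\grad r=-r\eta$ and
$\nabla_X\eta=-BX+g(X,\eta)\eta$, with $B$ as below. Therefore
\begin{equation}\label{eq:hess}
\Hess r=rB,\qquad BX=X-A_\xi X+g(X,\xi)\xi.
\end{equation}
The symmetric operator $B$ is at least $I-A_\xi$, whose eigenvalues are
$1\pm k|\xi|$. So
\begin{equation}\label{eq:B}
B\ge\tfrac12I,\qquad \det B\ge1-\tfrac14|\xi|^2.
\end{equation}
In particular $r$ is strictly convex on the complete surface $(\tilde S,g)$, and
has at most one critical point. Let $\caO\subset\overline{\CH^2}$ be the set of
$p$ for which it has one, and call that point $\Pi(p)$. Thus $\Pi(p)=x$ exactly
when $\eta(x,p)=0$, and $\Pi(\rho(\gamma)p)=\gamma\Pi(p)$ for $\gamma\in\pi_1S$.

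\begin{thm}\label{thm:proj}
The set $\caO$ is open in $\overline{\CH^2}$ and contains $\CH^2$. The map
\[
\Phi(x,\xi)=[f(x)+i\,df(\xi)],\qquad \xi\in T_x\tilde S,\quad|\xi|\le1,
\]
is an equivariant diffeomorphism from the closed unit disc bundle of $\tilde S$
onto $\caO$, with $\Pi\Phi(x,\xi)=x$. If $p=\Phi(x,\xi)\in\CH^2$, then
$\varphi(x)$ is the point of $\varphi(\tilde S)$ nearest to $p$, and for
$Z,W\in T_p\CH^2$,
\begin{equation}\label{eq:contract}
|d\Pi(Z)|\le2|Z|,\qquad
|d\Pi(Z)\wedge d\Pi(W)|\le\frac{1-|\xi|^2}{1-\frac14|\xi|^2}\,|Z\wedge W|.
\end{equation}
\end{thm}
\begin{proof}
For $p\in\CH^2$ take $\ip vv=-1$. Then $r=\cosh d(p,\varphi(\cdot))\ge1$, so
$\Hess r\ge\frac12I$. Hence $r$ grows at least quadratically with the distance
from a base point, and attains a minimum. So $p\in\caO$, and $\varphi(\Pi(p))$
is the nearest point.

At a zero of $\eta$ the derivative $\nabla\eta=-B$ is invertible. By the
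implicit function theorem $\caO$ is open, $\Pi$ is smooth, and
\[
d\Pi=B^{-1}d_p\eta,
\]
where $d_p$ is the derivative in $p$ with $x=\Pi(p)$ held fixed. Since
$p=\Phi(x,\xi)$ means precisely that $w(x,p)=i\xi$, the smooth map
$p\mapsto(\Pi(p),\xi(\Pi(p),p))$ is inverse to $\Phi$. Finally, $w(x,\cdot)$ is
a ball chart, so \eqref{eq:ball} gives $|d_p\eta(Z)|^2\le(1-|\xi|^2)|Z|^2$.
Together with \eqref{eq:B} this proves \eqref{eq:contract}.
\end{proof}

The open disc bundle corresponds to $\CH^2$ and the zero section to $\varphi$.
So $\varphi$ is a proper embedding and $\Pi:\CH^2\to\tilde S$ is a submersion.
The fibre over $x$ consists of the negative lines in the real span of $f(x)$ and
$i\,df(T_x\tilde S)$. This is the totally geodesic Lagrangian plane normal to
the surface. By equivariance, the preimage under $\Pi$ of a compact fundamental
polygon is a fundamental domain for $\rho$. Its closure is compact in $\caO$,
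and meets only finitely many of its translates.

\begin{cor}\label{cor:qf}
The representation $\rho$ is complex hyperbolic quasi-Fuchsian.
\end{cor}
\begin{proof}
Let $\ell>0$ be the least length of a non-contractible loop in $(S,g)$. For
$\gamma\ne1$ and $p\in\CH^2$, \eqref{eq:contract} gives
\[
d(p,\rho(\gamma)p)\ge\tfrac12d_g(\Pi(p),\gamma\Pi(p))\ge\tfrac12\ell.
\]
So $\rho$ is faithful and discrete, and it is totally loxodromic by (A).

An orbit cannot accumulate in $\caO$, since its image under $\Pi$ would then
accumulate in $\tilde S$. Hence $\caO\subset\CH^2\cup\Omega$. The quotient of
$\caO$ is the closed unit disc bundle of $S$, a compact manifold with boundary.
By (B) it is closed in $(\CH^2\cup\Omega)/\rho(\pi_1S)$. It is also dense, because
$\caO\supset\CH^2$, so the two quotients are equal.
\end{proof}

\begin{cor}\label{cor:area}
Every $\rho$-equivariant immersion $\psi:\tilde S\to\CH^2$ has
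$\Area(\psi)\ge\Area(\varphi)$. If equality holds, then
$\psi=\varphi\circ\sigma$ for a diffeomorphism $\sigma$ of $\tilde S$ which
commutes with $\pi_1S$.
\end{cor}
\begin{proof}
The map $\sigma=\Pi\circ\psi$ commutes with $\pi_1S$. It therefore covers a map
$S\to S$ homotopic to the identity, which has degree one. By
\eqref{eq:contract},
\[
\Area(\varphi)=\int_S\sigma^*dA_g\le\Area(\psi).
\]
Equality forces $\xi=0$ along $\psi$, that is, $\psi=\varphi\circ\sigma$. Then
the map $S\to S$ is a local diffeomorphism of degree one, hence a
diffeomorphism.
\end{proof}

\section{The holonomy map.}

We first deduce injectivity from the area comparison.

\begin{prop}\label{prop:inj}
The map $\chi$ is injective. If $[\rho]\in\chi(\caK)$, then only scalars in $G$
commute with $\rho$.
\end{prop}
\begin{proof}
If two points of $\caK$ have the same image, we can choose their immersions
$\varphi,\varphi'$ to be equivariant for the same $\rho$. By Corollary
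\ref{cor:area} both have least area, and so $\varphi'=\varphi\circ\sigma$, where
$\sigma$ covers a diffeomorphism of $S$ homotopic to the identity. By
Proposition \ref{prop:imm} it pulls $(g,U)$ back to $(g',U')$. Hence the two
points coincide.

If $c\in G$ commutes with $\rho$, apply this to $\varphi'=c\varphi$. Now
$\sigma$ is a conformal automorphism of the disc which commutes with a cocompact
Fuchsian group, so it is the identity. Thus $c$ fixes a Lagrangian surface
pointwise. Its derivative at a point of that surface is complex linear, hence
the identity, and so $c$ acts trivially on $\CH^2$.
\end{proof}

To differentiate $\chi$ we recall the smooth structures involved.
\begin{itemize}
\item[(D)] The space $\caT$ is a complex manifold of dimension $3n-3$, over which
the holomorphic cubic differentials form a holomorphic vector bundle of rank
$5n-5$ \cite{Ber61}. The map from metrics on $S$ to $\caT$ is smooth, is
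invariant under isotopy, and has smooth local sections consisting of hyperbolic
metrics \cite{Tro92}.
\item[(E)] Near a representation with finite centraliser, $\Hom(\pi_1S,G)$ is a
smooth submanifold of $G^{2n}$ of dimension $(2n-1)\dim G=16n-8$
\cite[\S1]{Gol84}.
\end{itemize}
The smooth structure on an open subset of the representation space is the one
for which the projection from $\Hom(\pi_1S,G)$ is a submersion.

Let $V$ be the part of $\caK$ over the domain of a local section in (D). For
$q\in V$ choose $F$ at a base point of $\tilde S$, smoothly in $q$. By
Proposition \ref{prop:small} and the smooth dependence of parallel transport on
parameters, the resulting $f_q$ and $\rho_q$ are smooth in $q$. Define
\[
R:V\times PU(2,1)\to\Hom(\pi_1S,G)\subset G^{2n},\qquad R(q,c)=c\rho_qc^{-1},
\]
where $PU(2,1)$ is the quotient of $G$ by its three scalars.

\begin{prop}\label{prop:rigid}
The map $R$ is an immersion.
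\end{prop}
\begin{proof}
Let $(q_t,c_t)$ be a curve in $V\times G$, and let a dot denote the derivative at
$t=0$. The map $f_t=c_tf_{q_t}$ satisfies \eqref{eq:leg} and \eqref{eq:data},
and is equivariant for $\rho_t=R(q_t,c_t)$. Suppose that $\dot\rho=0$. Then
$\dot f$ is $\rho_0$-equivariant. So $\dot f=F(s)$ for a section $s$ of $E$ over
the closed surface $S$, where $F$ is the trivialisation belonging to $f=f_0$. We
differentiate the three equations \eqref{eq:leg} in turn.

The first gives $\Re\ip{s}{\one}=0$. So $s=X+iY+ia\one$, for real vector fields
$X,Y$ and a real function $a$. By \eqref{eq:D},
\[
D_Zs=\nabla_Z(X+iY)+iA_{X+iY}Z+iaZ+\bigl(g(Z,X+iY)+i\,da(Z)\bigr)\one.
\]
The second gives
\[
0=\ip{D_Zs}{\one}+\ip{Z}{s}=-i\bigl(da(Z)+2g(Z,Y)\bigr).
\]
For the third, take an oriented $g$-orthonormal frame $e_1,e_2$. As $A$ is trace
free,
\[
0=\Im\bigl(g(D_{e_1}s,e_1)+g(D_{e_2}s,e_2)+ia\bigr)=\dv Y+3a,
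\]
where $g$ is applied to the tangential part of $D_{e_j}s$. Thus $\grad a=-2Y$ and
\[
\Delta_ga=6a.
\]
Multiplying by $a$ and integrating over $S$ gives $a=0$, and hence $Y=0$.

It follows that $\dot f=df(X)$, so $\dot g=\mathcal L_Xg$. This is tangent to an
isotopy, so by (D) the point of $\caT$ is stationary and $\dot h=0$. Then
$\mathcal L_Xg=\dot u\,g$. A closed surface of genus at least two has no
non-zero conformal vector field, so $X=0$ and $\dot f=0$.

Since $\dot q$ is tangent to a fibre of $\caK\to\caT$, we may take the curve
$q_t$ in that fibre. Now \eqref{eq:data} gives $\dot U=0$, so $\dot q=0$.
Finally $0=\dot f=\dot cf_{q_0}$, and the values of $f_{q_0}$ span $\C^3$. Hence
$\dot c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:inj} and \ref{prop:rigid}, $R$ is an injective
immersion, and (E) applies at every point of its image. Its domain has real
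dimension
\[
(6n-6)+(10n-10)+8=16n-8.
\]
So $R$ is a diffeomorphism onto an open subset of $\Hom(\pi_1S,G)$. This subset
is invariant under conjugation, which corresponds to left translation on the
factor $PU(2,1)$. Its quotient is therefore a manifold, open in the
representation space, and $\chi$ maps $V$ diffeomorphically onto it. The sets
$V$ cover $\caK$ and $\chi$ is injective, so $\chi$ is a diffeomorphism onto an
open set $\caP$.

We saw in Section \ref{sec:small} that the zero section maps onto the
$\R$-Fuchsian locus. The complex structure of $\caK$ and its projection to $\caT$
pass to $\caP$. The three listed properties are given by Corollaries
\ref{cor:qf} and \ref{cor:area}, together with Theorem \ref{thm:proj} and the
paragraph after it.
\end{proof}

\begin{rem}
Section \ref{sec:proj} needs only $k_0=\max k<1$, that is,
$\max\|U\|_g<\frac12$. The bounds \eqref{eq:B} then become $B\ge(1-k_0)I$ and
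$\det B\ge1-k_0^2|\xi|^2$, and the proofs are otherwise unchanged.
\end{rem}

\end{document}
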